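\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[left=2.3cm,top=2.1cm,right=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title[Self-improvement of uniform fatness]
{Self-improvement of uniform fatness\\ along a single chain of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that uniform $p$-fatness is an open-ended
condition in metric spaces. Testing the capacity with one logarithmic
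cut-off function shows that each ball centered in a fat set contains a
smaller such ball with at most half the scaled energy. The theorem
follows by summing Poincar\'e inequalities along the resulting chain.
No potential theory, Hardy inequalities, maximal functions or Hausdorff
contents are used, and in non-complete spaces the fat set need not
satisfy any compactness assumption.
\end{abstract}

\maketitle

\section{Introduction}

Several conditions in analysis that involve an exponent $p$ imply
their own validity for a smaller exponent. Muckenhoupt's $A_p$
condition and Poincar\'e inequalities are familiar cases. This paper
concerns a third one, uniform $p$-fatness, which asks that a closed set
carry a fixed proportion of the $p$-capacity of each ball centered in it.

The self-improvement of uniform fatness was discovered by
Lewis~\cite{Lewis} in $\R^n$. It was extended to weighted $\R^n$ by
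Mikkonen~\cite{Mik} and to metric spaces by Bj\"orn, MacManus and
Shanmugalingam~\cite{BMS}. We prove it in the following form, which is
the main theorem of Lehrb\"ack, Tuominen and
V\"ah\"akangas~\cite[Theorem~1.1]{LTV}.

\begin{theorem}\label{t.complete}
Let $1<p<\infty$. Suppose that $X$ is a complete metric space with a
doubling measure and a $(1,p)$-Poincar\'e inequality. Then every
uniformly $p$-fat closed set $E\subset X$ is uniformly $q$-fat for some
$1<q<p$, quantitatively.
\end{theorem}

The arguments in~\cite{BMS,Lewis,Mik} rest on potential theory. The one
in~\cite{LTV} truncates $E$, proves a local Hardy inequality by the
method of Wannebo~\cite{Wan}, and lowers its exponent by the method of
Koskela and Zhong~\cite{KoZ}; see also~\cite[Chapter~7]{KLV} for a
textbook proof in $\R^n$. Eriksson-Bique and V\"ah\"akangas~\cite{EBV}
later improved the pointwise Hardy inequality directly, using curves
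and maximal functions. This gives another proof, since that inequality
is equivalent to uniform fatness by~\cite{KLT}. In geodesic spaces one
can also pass through Haj{\l}asz capacities and the upper Assouad
codimension~\cite{CILV,CV}. For $p=Q$ in an Ahlfors $Q$-regular space,
Korte and Shanmugalingam~\cite{KS} have an elementary proof based on
uniform perfectness.

Here we give an elementary proof for all $p$ and all doubling measures.
It yields the following statement, in which $X$ need not be complete.

\begin{theorem}\label{t.general}
Let $1\le p_0<p<\infty$. Suppose that $X$ is a metric space with a
doubling measure and a $(1,p_0)$-Poincar\'e inequality, and that the
closed set $E\subset X$ is uniformly $p$-fat with constant $c_0$. Then
$E$ is uniformly $q$-fat, quantitatively, whenever
\[
\max\{p_0,p-\eps\}\le q\le p\,,\qquad
\text{where }\ \eps=c\,c_0^{1/(p-1)}\,.
\]
Here $c>0$ depends only on $p$ and on the doubling and Poincar\'e
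constants.
\end{theorem}

Theorem~\ref{t.general} contains the results for non-complete spaces
in~\cite[Theorems~1.2 and~4.1]{LTV}, and removes their hypothesis that
the sets $E\cap\ol{B(w,r)}$ be compact. As there, capacities are
defined with Lipschitz test functions. We prove
Theorem~\ref{t.general} directly from the definitions. To deduce
Theorem~\ref{t.complete} we quote, as~\cite{LTV} does, the theorem of
Keith and Zhong~\cite{KeZ}, which supplies the exponent $p_0$. That
theorem concerns only the ambient space, and it is not needed in
$\R^n$, where one can take $p_0=1$.

Let us describe the proof, ignoring the dilation in the Poincar\'e
inequality. Suppose that $f\ge0$ and that $B$ is a ball of radius $r$
centered in $E$. We test the capacity of $E\cap\ol{\frac12B}$ with the
mean of $N$ cut-off functions of the distance to this set, one for each
of $N$ consecutive dyadic scales. Their gradients have disjoint
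supports, and this gains a factor $N^{1-p}$. For large $N$ it follows
that some ball $B'\subset B$ centered in $E$, whose radius $s$ is one
of these scales, satisfies
\begin{equation}\label{e.idea}
s^p\fint_{B'}f\,d\mu\le\frac14\,r^p\fint_Bf\,d\mu\,.
\end{equation}
Since $r/s\le2^{N+1}$, we may replace $p$ in~\eqref{e.idea} by a
slightly smaller $q$, at the price of replacing $\frac14$ by $\frac12$.
This is where the exponent improves. We then take $f=g^q$, where $g$ is
an upper gradient of a function that vanishes on $E$, and iterate. The
Poincar\'e inequalities on the resulting nested balls form a geometric
series. Its sum is a boundary Poincar\'e inequality with exponent $q$,
and uniform $q$-fatness follows at once.

The ingredients have the following precedents. Logarithmic cut-off
functions are classical, and one centered at a point is used
in~\cite{KS} to relate fatness to uniform perfectness. Gaining
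$N^{1-p}$ from a mean of $N$ terms is an idea from the self-improvement
of Poincar\'e inequalities~\cite{KeZ,EB}. The closest earlier use
is in~\cite{EBV}, where it likewise leads to $p-q$ of order $1/N$. In
those papers the mean runs over level sets of a maximal function.
Iterated packings of $E$ appear in~\cite[Lemma~5.1]{Leh}, where a
measure is built on a whole tree of balls under an assumed bound on the
Assouad codimension. Telescoping along balls is standard, see
e.g.~\cite{HK}, and the passage from boundary Poincar\'e inequalities
to fatness follows~\cite{KLT,LTV}. What appears to be new is the direct
derivation of~\eqref{e.idea} from fatness, and the observation that one
chain of such balls suffices.

\section{Preliminaries}\label{s.prelim}

The definitions are those of~\cite{LTV}. All facts in this section are
standard, see~\cite{BB}. We include the short proofs to make clear that
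they do not require completeness.

\subsection{Metric spaces}
Throughout, $(X,d)$ is a metric space with at least two points and
$\mu$ is a complete Borel measure on $X$. Balls are open and come with
a center and a radius, and $tB=B(x,tr)$ when $B=B(x,r)$. The measure is
\emph{doubling}: there is $C_D\ge1$ such that
\[
0<\mu(2B)\le C_D\,\mu(B)<\infty\qquad\text{for all balls }B\,.
\]
We write $u_B=\fint_Bu\,d\mu$ for the mean value of $u$ over $B$,
$\ol B$ for the closure of $B$, and $d_K=\dist(\cdot,K)$. The class
$\Lip_0(\Omega)$ consists of the Lipschitz functions on $X$ that vanish
outside $\Omega$.

\subsection{(Weak) upper gradients}
A Borel function $g\ge0$ is an \emph{upper gradient} of
$u\colon X\to\R$ if
\begin{equation}\label{e.ug}
|u(\gamma(0))-u(\gamma(\ell))|\le\int_\gamma g\,ds
\end{equation}
for every nonconstant rectifiable curve $\gamma\colon[0,\ell]\to X$,
parametrized by arc length. A measurable $g\ge0$ is a \emph{$q$-weak
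upper gradient} of $u$ if there is a Borel function
$0\le\rho\in L^q(X)$ such that~\eqref{e.ug} holds whenever
$\int_\gamma\rho\,ds<\infty$. We need two observations.

\begin{itemize}
\item[(G1)] \emph{If $\emptyset\ne K\subset X$ and $s>0$, then
$s^{-1}\chi_{\{s<d_K<2s\}}$ is an upper gradient of}
\[
\varphi_{K,s}=\min\bigl\{1,\max\{0,2-d_K/s\}\bigr\}\,.
\]
Indeed, $\varphi_{K,s}\circ\gamma$ is $s^{-1}$-Lipschitz, and its
derivative vanishes almost everywhere on the set where it takes one of
the extreme values $0$ and $1$.

\item[(G2)] \emph{If $\Omega$ is open and $g$ is a $q$-weak upper
gradient of $v\in\Lip_0(\Omega)$, then so is $g\chi_\Omega$.}
Indeed, let $\int_\gamma\rho\,ds<\infty$. If $\gamma$ stays in
$\Omega$, there is nothing to prove. Otherwise let $a$ and $b$ be the
first and last times at which $\gamma$ is outside $\Omega$. Then
$v(\gamma(a))=v(\gamma(b))=0$, and it suffices to apply~\eqref{e.ug}
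to $\gamma|_{[0,a]}$ and $\gamma|_{[b,\ell]}$.
\end{itemize}

\subsection{Poincar\'e inequalities}
Let $1\le t,p_0<\infty$. The space $X$ supports a
\emph{$(t,p_0)$-Poincar\'e inequality} if there are $C>0$ and
$\tau\ge1$ such that
\[
\Bigl(\fint_B|u-u_B|^t\,d\mu\Bigr)^{1/t}
\le C\diam(B)\Bigl(\fint_{\tau B}g^{p_0}\,d\mu\Bigr)^{1/p_0}
\]
for each ball $B$, each measurable $u$ that is integrable on $B$, and
each $p_0$-weak upper gradient $g$ of $u$. The case $t=1$ is the
weakest, by H\"older's inequality.

For $q\ge p_0$, a $q$-weak upper gradient is also a $p_0$-weak one. To
see this, fix $x\in X$ and multiply $\rho$ by a small positive constant
on each annulus $\{k\le d(x,\cdot)<k+1\}$, so that it belongs to
$L^{p_0}(X)$; a curve meets only finitely many annuli. Hence a
$(1,p_0)$-Poincar\'e inequality and H\"older's inequality give, with
$C_P=2C$,
\begin{equation}\label{e.PI}
\fint_B|u-u_B|\,d\mu\le C_P\,r\Bigl(\fint_{\tau B}g^q\,d\mu\Bigr)^{1/q}
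\end{equation}
for all $q\ge p_0$, all $B=B(x,r)$ and all $q$-weak upper gradients $g$
of $u$. This implies the usual Sobolev inequality.

\begin{lemma}\label{l.sobolev}
Suppose that $X$ supports a $(1,p_0)$-Poincar\'e inequality and that
$q\ge p_0$. Let $B=B(x,r)$ with $0<r<(1/8)\diam(X)$, and let $g$ be a
$q$-weak upper gradient of $v\in\Lip_0(2B)$. Then, with
$C_S=8C_D^3C_P$,
\[
\fint_B|v|\,d\mu\le
C_S\,r\Bigl(\frac1{\mu(B)}\int_{2B}g^q\,d\mu\Bigr)^{1/q}.
\]
\end{lemma}

\begin{proof}
Since $\diam(X)>8r$, the set $X\setminus3B$ contains a ball. There is
a point $z$ with $d(z,x)=3r$, for otherwise $0$ would be an upper
gradient of $\chi_{3B}$, contradicting~\eqref{e.PI} on a large ball.
The ball $B'=B(z,r)$ satisfies $B'\subset4B\setminus2B$ and
$4B\subset8B'$. As $v=0$ in $B'$,
\[
\fint_B|v|\,d\mu
\le\fint_B|v-v_{4B}|\,d\mu+\fint_{B'}|v-v_{4B}|\,d\mu
\le2C_D^3\fint_{4B}|v-v_{4B}|\,d\mu\,.
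\]
By (G2), we may now apply~\eqref{e.PI} on $4B$ to $v$ and $g\chi_{2B}$.
\end{proof}

\subsection{Capacity and fatness}
For a closed set $K$ contained in a bounded open set $\Omega$, put
\[
\cp_q(K,\Omega)=\inf\int_\Omega g^q\,d\mu\,,
\]
where $g$ ranges over the $q$-weak upper gradients of all
$v\in\Lip_0(\Omega)$ with $v\ge1$ in $K$. A closed set $E\subset X$ is
\emph{uniformly $p$-fat} with constant $0<c_0\le1$ if
\begin{equation}\label{e.fat}
\cp_p(E\cap\ol B,2B)\ge c_0\cp_p(\ol B,2B)
\end{equation}
for every $B=B(x,r)$ with $x\in E$ and $0<r<(1/8)\diam(X)$.

For $X$, $q$ and $B$ as in Lemma~\ref{l.sobolev}, we have
\begin{equation}\label{e.comparison}
C_S^{-q}\,\frac{\mu(B)}{r^q}\le\cp_q(\ol B,2B)\le C_D\,\frac{\mu(B)}{r^q}\,.
\end{equation}
The lemma gives the lower bound, and the test function
$\varphi_{\{x\},r}$ gives the upper bound.

\subsection{Tracking constants}
Following~\cite{LTV}, we write $C_{X,\ast,\dots,\ast}$ for a positive
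constant that depends only on $C_D$, $C_P$, $\tau$ and the listed
parameters. Its value may change between occurrences.

\section{Improved boundary Poincar\'e inequalities}\label{s.boundary}

Both theorems of the introduction will follow from the next inequality.

\begin{theorem}\label{t.boundary}
Let $p_0$, $p$, $X$, $E$ and $c_0$ be as in Theorem~\ref{t.general}.
There is $\eps=c_0^{1/(p-1)}/C_{X,p}$ such that the following holds for
$\max\{p_0,p-\eps\}\le q\le p$. Let $B=B(x,r)$ with $x\in E$ and
$0<r<(1/8)\diam(X)$, let $u$ be a Lipschitz function on $X$ that
vanishes in $E\cap B$, and let $g$ be a $q$-weak upper gradient of $u$.
Then
\begin{equation}\label{e.boundary}
\fint_B|u|\,d\mu\le
C_{X,p,c_0}\,r\Bigl(\fint_{\tau B}g^q\,d\mu\Bigr)^{1/q}.
\end{equation}
\end{theorem}

\begin{proof}
We use the precise form of~\eqref{e.idea}, which is proved in
Proposition~\ref{p.select} below. Let
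$1\le N\le C_{X,p}\,c_0^{-1/(p-1)}$ be the integer given there, and fix
$\eps$ of the stated form with $(N+1)\eps\le1$. We may assume that
$g\in L^q(\tau B)$.

Starting from $B_0=B$ and applying the proposition repeatedly with
$f=g^q$, we obtain balls $B_0\supset B_1\supset\dotsb$, where
$B_k=B(x_k,r_k)$ and $x_k\in E$, such that
\[
2^{-N-1}r_k\le r_{k+1}\le\frac{r_k}4
\qquad\text{and}\qquad
r_{k+1}^p\fint_{\tau B_{k+1}}g^q\,d\mu
\le\frac14\,r_k^p\fint_{\tau B_k}g^q\,d\mu\,.
\]
Write $a_k=r_k^q\fint_{\tau B_k}g^q\,d\mu$. Since $0\le p-q\le\eps$,
\begin{equation}\label{e.decay}
a_{k+1}\le\frac14\Bigl(\frac{r_k}{r_{k+1}}\Bigr)^{p-q}a_k
\le\frac{2^{(N+1)\eps}}4\,a_k\le\frac{a_k}2\,.
\end{equation}
The function $u$ is Lipschitz, $u(x_k)=0$ and $r_k\to0$, so
$u_{B_k}\to0$. Moreover $B_{k+1}\subset B_k\subset2^{N+2}B_{k+1}$.
Thus doubling, \eqref{e.PI} and~\eqref{e.decay} give
\begin{align*}
\fint_B|u|\,d\mu
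&\le\fint_{B_0}|u-u_{B_0}|\,d\mu+\sum_{k=0}^\infty|u_{B_{k+1}}-u_{B_k}|
\le2C_D^{N+2}\sum_{k=0}^\infty\fint_{B_k}|u-u_{B_k}|\,d\mu\\
&\le2C_D^{N+2}C_P\sum_{k=0}^\infty a_k^{1/q}
\le\frac{2C_D^{N+2}C_P}{1-2^{-1/p}}\,a_0^{1/q}\,,
\end{align*}
which is~\eqref{e.boundary}.
\end{proof}

\begin{remark}
Although we do not need it, the boundary inequality
of~\cite[Theorem~3.1]{LTV} follows as well. Suppose, as is done there,
that $X$ also supports a $(q,q)$-Poincar\'e inequality with dilation
$\tau$. Then~\eqref{e.boundary} and $|u|\le|u-u_B|+|u_B|$ give
\[
\int_B|u|^q\,d\mu\le Cr^q\int_{\tau B}g^q\,d\mu\,.
\]
This remains true for $r\ge(1/8)\diam(X)$. In that case
apply~\eqref{e.boundary} on $B'=B(x,\diam(X)/9)$, and use
$\mu(B)\le C_D^4\mu(B')$ and
$|u_B|\le|u_{B'}|+C_D^4\fint_B|u-u_B|\,d\mu$.
\end{remark}

\section{Self-improvement of uniform fatness}\label{s.fat}

\begin{proof}[Proof of Theorem~\ref{t.general}]
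Let $\eps$, $q$ and $B=B(x,r)$ be as in Theorem~\ref{t.boundary}. Take
$v\in\Lip_0(2B)$ with $v\ge1$ in $E\cap\ol B$, and a $q$-weak upper
gradient $g$ of $v$. The Lipschitz function $u=\max\{0,1-v\}$ vanishes
in $E\cap B$. By (G2), $g\chi_{2B}$ is a $q$-weak upper gradient of
$v$, and hence of $u$. Since $1\le u+|v|$, Theorem~\ref{t.boundary} and
Lemma~\ref{l.sobolev} yield
\[
1\le\fint_Bu\,d\mu+\fint_B|v|\,d\mu
\le C_{X,p,c_0}\,r\Bigl(\frac1{\mu(B)}\int_{2B}g^q\,d\mu\Bigr)^{1/q}.
\]
Taking the infimum over $v$ and $g$ and using~\eqref{e.comparison}, we
conclude that
\[
\cp_q(\ol B,2B)\le C_D\,\frac{\mu(B)}{r^q}
\le C_{X,p,c_0}\cp_q(E\cap\ol B,2B)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.complete}]
The theorem of Keith and Zhong~\cite[Theorem~1.0.1]{KeZ}, see
also~\cite[Theorem~4.30]{BB}, states that a complete metric space with
a doubling measure and a $(1,p)$-Poincar\'e inequality, where $p>1$,
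supports a $(1,p_0)$-Poincar\'e inequality for some $1\le p_0<p$,
quantitatively. Apply Theorem~\ref{t.general} with
$q=\max\{(p_0+p)/2,\,p-\eps\}$, which satisfies $p_0<q<p$.
\end{proof}

\section{Selection of a smaller ball}\label{s.select}

It remains to prove the proposition that produced the chain of balls.
This is the only place where the fatness of $E$ is used, and the proof
relies only on Section~\ref{s.prelim}.

\begin{proposition}\label{p.select}
Let $1<p<\infty$, let $X$ support a $(1,p)$-Poincar\'e inequality, and
let the closed set $E\subset X$ be uniformly $p$-fat with constant
$c_0$. There is an integer $1\le N\le C_{X,p}\,c_0^{-1/(p-1)}$ with the
following property. If $B=B(x,r)$, where $x\in E$ and
$0<r<(1/8)\diam(X)$, and if $0\le f\in L^1(\tau B)$, then there is a
ball $B'=B(y,s)\subset B$ such that $y\in E$,
$2^{-N-1}r\le s\le r/4$, $\tau B'\subset\tau B$, and
\begin{equation}\label{e.select}
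s^p\fint_{\tau B'}f\,d\mu\le\frac14\,r^p\fint_{\tau B}f\,d\mu\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $N\ge1$ be an integer, to be chosen at the end. Put
$K=E\cap\ol{B(x,r/2)}$ and, for $j=1,\dots,N$,
\[
s_j=2^{-j-1}r\,,\qquad A_j=\{z\in X: s_j<d_K(z)<2s_j\}\,.
\]
Let $Y_j$ be a maximal subset of $K$ whose points are at mutual
distance at least $2\tau s_j$. It is nonempty, and it is finite by
doubling. For $y\in Y_j$ we have $B(y,s_j)\subset B$ and
$B(y,\tau s_j)\subset\tau B$. We take for $B'$ a ball $B(y,s_j)$ that
attains the minimum
\[
m=\min\Bigl\{s_j^p\fint_{B(y,\tau s_j)}f\,d\mu\ :\
1\le j\le N,\ y\in Y_j\Bigr\}\,.
\]

For fixed $j$, the balls $B(y,\tau s_j)$ with $y\in Y_j$ are pairwise
disjoint. By the maximality of $Y_j$, the balls $B(y,4\tau s_j)$ cover
$A_j$. Therefore
\begin{equation}\label{e.layer}
m\,\frac{\mu(A_j)}{s_j^p}
\le C_D^2\sum_{y\in Y_j}m\,\frac{\mu(B(y,\tau s_j))}{s_j^p}
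\le C_D^2\sum_{y\in Y_j}\int_{B(y,\tau s_j)}f\,d\mu
\le C_D^2\int_{\tau B}f\,d\mu\,.
\end{equation}

Now consider the Lipschitz function
\[
\varphi=\frac1N\sum_{j=1}^N\varphi_{K,s_j}\,.
\]
It equals $1$ in $K$, and it vanishes outside $B$, where
$d_K\ge r/2=2s_1$. By (G1), it has the upper gradient
$N^{-1}\sum_{j=1}^Ns_j^{-1}\chi_{A_j}$. The sets $A_j$ are pairwise
disjoint, so testing the capacity with $\varphi$ and
using~\eqref{e.layer} gives
\[
m\cp_p(K,B)\le\frac1{N^p}\sum_{j=1}^Nm\,\frac{\mu(A_j)}{s_j^p}
\le\frac{C_D^2}{N^{p-1}}\int_{\tau B}f\,d\mu\,.
\]
On the other hand, \eqref{e.fat} and~\eqref{e.comparison} for the ball
$B(x,r/2)$, together with doubling, give
\[
\cp_p(K,B)\ge\frac{c_0\,\mu(\tau B)}{C_{X,p}\,r^p}\,.
\]
Hence there is $C_1=C_{X,p}\ge1$, independent of $N$, such that
\[
m\le\frac{C_1}{c_0N^{p-1}}\,r^p\fint_{\tau B}f\,d\mu\,.
\]
The choice $N=\lceil(4C_1/c_0)^{1/(p-1)}\rceil$
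proves~\eqref{e.select}.
\end{proof}

\end{document}
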